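# Parity overlap and an exact line of critical points in a short-range p-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two replicas of the short-range $p$-spin glass with $M$ spins per site, coupled by a field $\epsilon$ conjugate to their overlap. Campellone and Ritort reported numerical indications that, for $M=3$, $p=4$ in three dimensions, a line of critical points separates two paramagnetic phases. We prove that such a line exists in the limit $M\to\infty$ with $p=2M-c$, in every dimension $d\ge2$, for quenched $\pm1$ or Gaussian couplings. The family $c=2$ contains the simulated model. The limit is not of mean-field type. Up to an explicit analytic term and an error $O(1/M)$ uniform in the volume, the free energy is that of the $d$-dimensional Ising ferromagnet in an exponentially small field. This gives the line in closed form, with a continuous overlap, no latent heat and an infinite correlation length. For $c\simeq M^{3/4}$ we prove that the line terminates in a critical endpoint.

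---

Coupling two copies of a glassy system is a standard way of probing its free-energy landscape above the glass transition. In mean-field theory an attraction $\epsilon$ between the copies produces a first-order line in the plane $(\epsilon,T)$, which ends at an isolated critical point [1]. It is much less clear which transitions the coupling can produce in finite dimensions.

Campellone and Ritort [2] simulated the short-range $p$-spin model of [3,4] with $M=3$, $p=4$, on cubic lattices of side at most $6$. They proposed a different picture: a whole line of critical points, roughly $\epsilon\propto(T-T_c)^2$, between two paramagnetic phases. They could not rule out a crossover. Later work on other systems has returned to the mean-field picture. Field theory places the isolated critical point in the Ising or random-field Ising class, depending on how the copies are coupled [5]. Dualities and simulations of plaquette models [6], and simulations of liquids [7], support this. Approximate Ising theories for the local overlap were derived in [8], and an exact mapping of a single spin glass with correlated disorder onto the Ising model was given in [9]. We know of no derivation of a line of critical points between two paramagnetic phases of coupled replicas.

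Here we derive one for the Hamiltonian of [2], with independent quenched couplings. Large $M$ at fixed $p$ leads to mean-field theory [3]. We keep $p$ close to $2M$ instead, and then one Ising variable per site retains all its finite-dimensional fluctuations. Our estimates hold at finite $M$, while the singularities belong to the limit $M\to\infty$.

Take the box $\{1,\dots,L\}^d$, $d\ge2$, with free boundary conditions, volume $V=L^d$ and bond set $\mathcal E$. Each site carries $M$ Ising spins, so a bond $e$ carries $n=2M$. Let $p=2M-c$ with $2\le c<M$, and let $N=\binom{2M}{c}$ be the number of groups of $p$ spins on a bond. The Hamiltonian is

$$
\mathcal H(\sigma)=-\frac1{\sqrt N}\sum_{e\in\mathcal E}\ \sum_{A\subset e,\ |A|=p}J_{e,A}\,\sigma_A,\qquad \sigma_A=\prod_{i\in A}\sigma_i. \tag{1}
$$

The prefactor only fixes the unit of energy. The couplings are i.i.d. and symmetric, with variance one and finite fourth moment. We write $\mathbb E$ for their average and $\langle\cdot\rangle$ for the thermal average of the coupled system

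$$
\mathcal H_2(\sigma,\tau)=\mathcal H(\sigma)+\mathcal H(\tau)-\epsilon\sum_i\eta_i,\qquad \eta_i=\sigma_i\tau_i,\quad \epsilon\ge0. \tag{2}
$$

The mean overlap is $q=(MV)^{-1}\mathbb E\langle\sum_i\eta_i\rangle$. The variable that becomes critical is the *parity overlap* of a site,

$$
s_x=\prod_{i\in x}\eta_i .
$$

Put

$$
\beta=1/T,\qquad h=\beta\epsilon,\qquad t=\tanh h,\qquad K=\beta^2t^{c}. \tag{3}
$$

For a function $f(s)\ge0$ that is not identically zero, define

$$
Z[f]=\sum_{\sigma,\tau}f(s)\,e^{-\beta\mathcal H_2},\qquad
Z_I[f]=\sum_sf(s)\prod_x\frac{1+t^Ms_x}{2}\ \exp\Big(K\sum_{xy\in\mathcal E}s_xs_y\Big).
$$

Thus $Z_I$ describes the nearest-neighbour ferromagnet with coupling $K$ in a field $B$, where $\tanh B=t^M$. Finally set $Z_0=(4\cosh h)^{MV}e^{\beta^2|\mathcal E|}$.

**Theorem 1.** *Fix $d$, $c\ge2$, $K_1<\infty$ and the law of the couplings. There are $\kappa,C>0$ such that the following holds for all $L$, all $M\ge4c$ and all $(\epsilon,T)$ with $\beta^2\le\kappa M$ and $K\le K_1$. Let $\Delta=(1+\beta^2)^{2/c}/M$. For every $f$,*

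$$
\big|\,\mathbb E\log Z[f]-\log Z_0-\log Z_I[f]\,\big|\le C\Delta V. \tag{4}
$$

*For every nonempty $S\subset\{1,\dots,M\}$, with $\sigma_{x,S}$ the product of the spins of site $x$ whose labels lie in $S$,*

$$
\frac1{V^2}\sum_{x,y}\mathbb E\langle\sigma_{x,S}\,\sigma_{y,S}\rangle^2\le C\Big(\Delta+\frac1V\Big). \tag{5}
$$

At fixed temperature $\Delta=O(1/M)$. In the units of (1) the glass transition is expected at $T$ of order $M^{-1/2}$, where the paramagnetic entropy would turn negative. For $c=2$ the error vanishes for all $T\gg M^{-1/2}$. For $c\ge3$ it vanishes down to a constant multiple of that scale.

To read off the phase diagram, let $\psi(K,B)=\lim_L V^{-1}\log Z_I[1]$ and $\psi(K)=\psi(K,0)$. We use the following known facts about the Ising model in $d\ge2$, whose critical coupling is $K_c\in(0,\infty)$.

- At $B=0$ every translation-invariant Gibbs state is a mixture of the plus and minus states, and $\psi(K)$ is continuously differentiable [10]. All these states therefore have the same two-point function $\langle s_0s_r\rangle_K$.
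- This function decays exponentially for $K<K_c$ [11] and has a positive limit for $K>K_c$. At $K_c$ it tends to zero [12] but is not summable [13].
- The function $\psi(K,B)$ is analytic outside $\{B=0,\ K\ge K_c\}$ [14].

Write $\phi=V^{-1}(\mathbb E\log Z[1]-\log Z_0)$ and $G(r)=V^{-1}\sum_x\mathbb E\langle s_xs_{x+r}\rangle$, the sum running over pairs inside the box.

**Corollary.** *Fix $c\ge2$ and $\epsilon,T>0$, and let $L,M\to\infty$ in any manner. Then the left side of (5) tends to zero, and*

$$
\phi\to\psi(K),\qquad G(r)\to\langle s_0s_r\rangle_K, \tag{6}
$$

$$
M(q-t)\to c\beta^2t^{c-1}(1-t^2)\,\psi'(K),\qquad
\frac{\mathbb E\langle\mathcal H(\sigma)+\mathcal H(\tau)\rangle}{V}\to-2\beta\big[d+t^c\psi'(K)\big]. \tag{7}
$$

*Proof.* Since $t^M\to0$, the first limit follows from (4). For the others we use that derivatives of convergent convex functions converge wherever the limit is differentiable.

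For $G$, take $f=\exp(\lambda\sum_xs_xs_{x+r})$ in (4). The limiting pressure is differentiable at $\lambda=0$, because its one-sided derivatives are values of $\langle s_0s_r\rangle$ in translation-invariant Gibbs states. For the energy, use convexity in $\beta$ at fixed $h$.

For the overlap, expand $\prod_i(1+t\sigma_i\tau_i)$ over all sets $A$ of spins:

$$
\frac{Z[1]}{(\cosh h)^{MV}}=\sum_At^{|A|}\Big(\sum_\sigma\sigma_A\,e^{-\beta\mathcal H(\sigma)}\Big)^2 .
$$

The coefficients are nonnegative, so $\phi$ is convex in $\log t$. Moreover $(1-t^2)\,\partial_t\phi=M(q-t)$. ∎

The limiting system is therefore critical exactly on the line

$$
\boxed{\ \epsilon_c(T)=T\,\operatorname{artanh}\big[(K_cT^2)^{1/c}\big],\qquad 0<T<T_0=K_c^{-1/2}.\ } \tag{8}
$$

For $\epsilon<\epsilon_c$ the parity overlap has exponentially decaying correlations. For $\epsilon>\epsilon_c$ it has long-range order. On the line it has no long-range order, and its susceptibility and correlation length are infinite. Both phases are paramagnetic: by (5), the Edwards–Anderson parameter vanishes for single spins and for every on-site product of spins.

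By (7) the overlap is continuous across the line and there is no latent heat. The derivative of the limiting $M(q-t)$ with respect to $\epsilon$ carries the singularity of the Ising specific heat $\psi''$. In $d=2$, for instance, it diverges logarithmically [15].

At small $T$ the line is $\epsilon_c\simeq K_c^{1/c}T^{1+2/c}$. For $c=2$ this is a parabola starting from the glass temperature, which is zero on this scale. The exponent $2$ is the one fitted in [2].

There is also a statement for single samples. Let $P_J$ be the thermal law of $s$, and $P_I$ the Ising law defined by $Z_I$. Taking $f$ to be the indicator of one configuration in (4) gives $\mathbb E\log P_J(s)\ge\log P_I(s)-2C\Delta V$. Averaging over $P_I$ and using Pinsker's inequality, we obtain

$$
\mathbb E\,\|P_J-P_I\|_{\rm TV}\le\sqrt{C\Delta V}. \tag{9}
$$

So at fixed $L$ the Binder parameter of $\sum_xs_x$ converges to a function of $K$ alone, and is constant along (8). For $c=2$ and $\epsilon\ll T$ we have $K\simeq(\epsilon/T^2)^2$, which corresponds to the scaling variable of [2].

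We next ask where the line ends. Let $\mu=M(1-t)/2$, the mean number of spins per site on which two replicas with $\mathcal H=0$ disagree. At fixed $\mu$ we have $\epsilon\simeq(T/2)\log(M/\mu)$, $K\to\beta^2$ and $t^M\to e^{-2\mu}$. Since (4) is uniform in $\epsilon$, it gives $\phi\to\psi(\beta^2,B)$ with $\tanh B=e^{-2\mu}$. This is analytic in $(T,\mu)$. The upper end of the line thus dissolves at $\epsilon\simeq(T_0/2)\log M$, and the two paramagnets can be connected around it.

When $c$ grows with $M$, the line also has a sharp lower end.

**Theorem 2.** *Let $c=\lfloor M^{3/4}\rfloor$. Take $L\to\infty$ and then $M\to\infty$, with $\mu\to\infty$, $\beta^2/\mu\to\theta\in(0,\infty)$ and $K\to K_*\in(0,\infty)$. Then the left side of (5) tends to zero, and:*

*(a) If $\theta<1/d$, then (6) holds with $K_*$ in place of $K$.*

*(b) If $\theta>1/d$, then $V^{-1}\mathbb E\log Z[1]=M(h+\log2)+2d\beta^2+o(1)$, whatever the value of $K_*$.*

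Every pair $(\theta,K_*)$ can be reached: put $\beta^2=\theta\mu$ and take the larger root of $\theta\mu(1-2\mu/M)^c=K_*$. So $(\theta,K_*)$ are rescaled coordinates in the plane $(\epsilon,T)$.

The expression in (b) is the paramagnetic free energy of two identical replicas. It has no singularity at $K_*=K_c$. The two cases together give $\phi/\mu\to\max(0,d\theta-1)$. By convexity in $\beta$ at fixed $h$, the line $\theta=1/d$ is first order: the energy per site in (7) jumps from $-2d\beta$ to $-4d\beta$, to leading order. **The line of critical points $K_*=K_c$ therefore terminates on a first-order line, at the critical endpoint $(\theta,K_*)=(1/d,K_c)$.**

We now prove the two theorems. For a configuration $\omega$ of signs, put $\xi_e(\omega)=N^{-1}\sum_{A\subset e,|A|=p}\omega_A$. Let $E_t$ denote the average over independent signs $\eta_i$ of mean $t$. We repeatedly use that $\mathcal E$ is a union of $2d$ disjoint matchings.

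The first step removes the quenched disorder. It adapts Latała's argument for the Sherrington–Kirkpatrick model [16], combined with Lindeberg replacement as in [17].

**Lemma.** *Let $\Gamma=\log E_0\exp(144\,d\beta^2|\xi_e|)$ and $\delta=\Gamma+\beta^4/N$. For all values of the parameters and every $f$,*

$$
\Big|\,\mathbb E\log Z[f]-\log Z_0-\log E_t\big[f(s)\,e^{\beta^2\sum_e\xi_e(\eta)}\big]\Big|\le C\delta V, \tag{10}
$$

*and the left side of (5) is at most $C(\delta+1/V)$. Here $C$ depends only on $d$ and $\mathbb EJ^4$.*

*Proof.* Consider the logarithm of a partition function of at most four replicas, as a function of one coupling. Its fourth derivative is the fourth cumulant of a variable bounded by $4\beta/\sqrt N$, hence is $O(\beta^4/N^2)$. The first three moments of $J$ are those of a standard Gaussian. By Taylor's formula, replacing the $N|\mathcal E|$ couplings one at a time by Gaussians changes the expected logarithm by at most $CV\beta^4/N$. We first treat Gaussian couplings.

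Write $u=(\sigma,\tau)$ and $X(u)=-\beta[\mathcal H(\sigma)+\mathcal H(\tau)]$. Its covariance is

$$
Q(u,u')=\beta^2\sum_e\big[\xi_e(\sigma\sigma')+\xi_e(\sigma\tau')+\xi_e(\tau\sigma')+\xi_e(\tau\tau')\big].
$$

For $z\in[0,1]$ define

$$
Y_z=\sum_uf(s)\exp\Big(h\sum_i\eta_i+\sqrt z\,X(u)+\frac{1-z}2\,Q(u,u)\Big).
$$

Then $Y_1=Z[f]$ and $Y_0=Z_0\,E_t[f e^{\beta^2\sum_e\xi_e}]$. Let $\langle\cdot\rangle_z$ average over independent copies $u^1,u^2,\dots$ with these weights, and put $Q_{ab}=Q(u^a,u^b)$. In Gaussian integration by parts, the diagonal terms cancel against the last term of the exponent. For any $F(u^1,u^2)$ this leaves

$$
\frac d{dz}\mathbb E\log Y_z=-\tfrac12\mathbb E\langle Q_{12}\rangle_z,\qquad
\frac d{dz}\mathbb E\langle F\rangle_z=\mathbb E\big\langle F\,(Q_{12}-2Q_{13}-2Q_{23}+3Q_{34})\big\rangle_z. \tag{11}
$$

Let $\bar Q$ be $Q$ with every $\xi_e$ replaced by $|\xi_e|$. Put

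$$
\Phi(u,u')=\frac1{72V}\Big(\sum_x\sigma_{x,S}\,\sigma'_{x,S}\Big)^2,\qquad U=\bar Q+\Phi\ \ge|Q|.
$$

The variables $U_{ab}$, $a\ne b$, all have the same law under $\mathbb E\langle\cdot\rangle_z$. Hölder's inequality, applied to each term of the exponential series, gives

$$
\mathbb E\langle U_{ab}\,e^{\lambda U_{12}}\rangle_z\le\mathbb E\langle U_{12}\,e^{\lambda U_{12}}\rangle_z\qquad(\lambda\ge0).
$$

The absolute values of the coefficients in the second formula of (11) sum to $8$. Hence $\mathbb E\langle e^{(9-8z)U_{12}}\rangle_z$ is nonincreasing in $z$, and $\mathbb E\langle e^{U_{12}}\rangle_z\le\langle e^{9U_{12}}\rangle_0$.

At $z=0$ the weight of $u$ depends only on $\eta$. Each of the four products $\sigma\sigma',\sigma\tau',\tau\sigma',\tau\tau'$ is then uniformly distributed. Hölder's inequality over these four products and the $2d$ matchings gives $\langle e^{18\bar Q}\rangle_0\le e^{\Gamma|\mathcal E|/2d}\le e^{\Gamma V/2}$. Also $\langle e^{18\Phi}\rangle_0\le\sqrt2$, since the even moments of a sum of independent signs are bounded by the Gaussian ones. By the Jensen and Cauchy–Schwarz inequalities,

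$$
\mathbb E\langle U_{12}\rangle_z\le\log\mathbb E\langle e^{U_{12}}\rangle_z\le\Gamma V/4+\tfrac14\log2. \tag{12}
$$

The same argument with $\Phi$ omitted gives (12) without the last term. Integrating the first formula of (11) then proves (10).

For the second claim take $f=1$. For any law of the couplings, $\mathbb E\langle\Phi\rangle\le\mathbb E\log\langle e^\Phi\rangle$. The right side is a difference of expected logarithms of partition functions of at most four replicas. By the replacement bound and (12), it is at most $\Gamma V/4+1+CV\beta^4/N$. The left side of (5) equals $72\,\mathbb E\langle\Phi\rangle/V$. ∎

The second step isolates the parity. A group $A$ on the bond $e=xy$ omits $c$ spins, so

$$
\xi_e(\eta)=s_xs_y\,y_e,
$$

where $y_e$ is the average of $\eta_D$ over all sets $D$ of $c$ spins of $e$. Thus

$$
\beta^2\xi_e=Ks_xs_y+R_e,\qquad R_e=\beta^2s_xs_y\,(y_e-t^c).
$$

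Under $E_t$ the parities are independent with mean $t^M$. Given the parities, the sites remain independent. Jensen's inequality, and Hölder's inequality over the matchings, give

$$
\sum_eE_t[R_e\,|\,s]\ \le\ \log E_t\big[e^{\sum_eR_e}\,\big|\,s\big]\ \le\ \frac1{2d}\sum_e\log E_t\big[e^{2dR_e}\,\big|\,s\big]. \tag{13}
$$

A bound on the middle term that is uniform in $s$ compares the average in (10) with $Z_I[f]$, for every $f$. Only estimates on a single bond remain.

*Proof of Theorem 1.* Constants may depend on $d$, $c$ and $K_1$.

We begin with the mean of $R_e$. For a set $D$ of $j\le c$ spins of site $x$,

$$
E_t[\eta_D\,|\,s_x]=\frac{t^j+s_xt^{M-j}}{1+s_xt^M}.
$$

Its distance from $t^j$ is at most

$$
\frac{t^{M-j}(1-t^{2j})}{1-t^M}\le\frac{2j\,t^{M-j}}{\sum_{i<M}t^i}\le\frac{4c\,t^c}M. \tag{14}
$$

The last step uses $\sum_{i<M}t^i\ge(M/2)\,t^{M-2c}$. For $j=1$ the middle expression is also at most $2/M$. Applying (14) at both ends of the bond gives

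$$
|E_t[R_e\,|\,s]|\le8cK/M. \tag{15}
$$

Next we bound the fluctuations of $m=n^{-1}\sum_{i\in e}(\eta_i-t)$. Put $a=(1-t)/2$. Given $s_x$, the number of negative $\eta_i$ at $x$ has a generating function proportional to

$$
(1-a+az)^M+s_x(1-a-az)^M.
$$

Its zeros satisfy $|1-a+az|=|1-a-az|$, so they are purely imaginary. The number is therefore distributed as a constant plus twice a sum of at most $M/2$ independent Bernoulli variables. Put

$$
w=\max(|m|,2/\sqrt n),\qquad W=\sqrt M\,w.
$$

Hoeffding's inequality and $|E_t[m|s]|\le2/M$ show that $W>2+v$ has conditional probability at most $2e^{-v^2/2}$. Hence, uniformly in $t$ and $s$,

$$
E_t[e^{W^2/4}\,|\,s]\le C. \tag{16}
$$

Now we bound $y_e$ in terms of $w$. The $n$ numbers $\zeta_i=\eta_i-t$ satisfy $|\sum_i\zeta_i^l|\le(nw)^l$ for all $l\ge1$. For $l\ge2$ this follows from $2^ln\le(2\sqrt n)^l$. By Newton's identities and induction, their $j$th elementary symmetric polynomial is at most $(nw)^j$ in absolute value. Since $\binom nj\ge(n/j)^j$, the average of $\zeta_D$ over $|D|=j$ is at most $(jw)^j$ in absolute value. Expanding $\eta_i=t+\zeta_i$, we obtain

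$$
|y_e-t^c|\le\sum_{j=1}^c\binom cjt^{c-j}(jw)^j\le C\,(t^{c-1}w+w^c). \tag{17}
$$

Let $\rho=\beta^{2/c}/\sqrt M$ and take $\kappa\le1$, so that $\rho\le1$ and $\rho^2\le\Delta$. Using $w\le2$,

$$
\beta^2t^{c-1}w=K^{1-1/c}\rho W,\qquad \beta^2w^c=(\rho W)^c\le2^{c-2}\kappa W^2 .
$$

It follows that $|R_e|\le C\rho(W+W^c)$. For $\kappa$ small enough, also $2d|R_e|\le CW+W^2/8$. The inequality $e^v\le1+v+v^2e^{|v|}$, together with (15) and (16), gives

$$
E_t[e^{2dR_e}\,|\,s]\le1+C/M+C\rho^2\le1+C\Delta .
$$

With (15), this bounds the middle term of (13) by $C\Delta V$ in absolute value.

It remains to bound $\delta$. At $t=0$, (17) gives $\beta^2|\xi_e|\le C(\rho W)^c$. For $\kappa$ small enough, $144\,d\beta^2|\xi_e|\le W^2/8$. The inequality $e^v\le1+ve^v$ and (16) then give $\Gamma\le C\rho^c\le C\Delta$. Finally $\beta^4/N\le C\rho^{2c}\le C\Delta$. The Lemma now yields (4) and (5). ∎

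*Proof of Theorem 2.* Put $\alpha=c/M$. Since $e^{2\alpha\mu}\le t^{-c}=\beta^2/K=O(M)$, we have $\mu=O(M^{1/4}\log M)$. Consequently

$$
t^c=e^{-2\alpha\mu}(1+o(1)),\qquad 2\alpha\mu=\log\mu+O(1). \tag{18}
$$

From $|\xi_e|\le1$ and $E_0\xi_e^2=1/N$ we get $\Gamma\le e^{144d\beta^2}/\sqrt N$. As $N\ge2^c$ and $\beta^2=o(c)$, the Lemma applies with $\delta\to0$. This proves the claim about (5).

Let $k$ be the number of negative $\eta_i$ on a bond. It is binomial with mean $2\mu$. Chernoff's bound says that $k\le2\mu x$ (for $x<1$) and $k\ge2\mu x$ (for $x>1$) have probability at most $e^{-2\mu I(x)}$, where $I(x)=x\log x-x+1$. Fix $x_*>1$ with $I(x_*)>d\theta+1$.

By symmetry, $y_e$ is the mean of $(-1)^{|D\cap D'|}$, where $D$ is a fixed $c$-set and $D'$ is a uniform $k$-set. Drawing $D'$ with replacement would give $(1-\alpha)^k$, and a repetition has probability at most $k^2/2n$. Hence $|y_e-(1-\alpha)^k|\le k^2/n$. Since $\mu^3/M\to0$,

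$$
\beta^2y_e=\beta^2(1-\alpha)^k+o(1)\qquad\text{uniformly for }k\le2\mu x_*. \tag{19}
$$

(a) We show that $E_te^{2d|R_e|}\to1$. If $|k-2\mu|\le\mu^{3/4}$, then (18) and (19) give $R_e\to0$ uniformly, because $\alpha\mu^{3/4}\to0$ and $\alpha^2\mu\to0$.

Choose $x_0\in(0,3/4)$ with $I(x_0)>d\theta$, which is possible because $d\theta<1$. Write $x=k/2\mu$. By (18) and (19), $|R_e|=O(1+\mu^{1-x})$ for $x\le x_*$. Also $|R_e|\le\beta^2+K$ always. The remaining values of $k$ fall into four ranges:

| Range | Probability at most | $2d\lvert R_e\rvert$ at most |
|---|---|---|
| $x<x_0$ | $e^{-2\mu I(x_0)}$ | $2d\theta\mu+o(\mu)$ |
| $x_0\le x<3/4$ | $e^{-2\mu I(3/4)}$ | $o(\mu)$ |
| $3/4\le x\le x_*$, $\lvert k-2\mu\rvert>\mu^{3/4}$ | $2e^{-\sqrt\mu/6}$ | $O(\mu^{1/4})$ |
| $x>x_*$ | $e^{-2\mu I(x_*)}$ | $2d\theta\mu+o(\mu)$ |

Each range contributes $o(1)$. Since $t^M\to0$, conditioning on the two parities multiplies probabilities by at most $4+o(1)$. Hence $E_t[e^{2d|R_e|}-1\,|\,s]\to0$ uniformly in $s$, and the middle term of (13) is $o(1)V$. Thus (4) holds with $o(1)V$ on the right, and (6) follows as in the Corollary.

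(b) Let $P_0=(1-\mu/M)^{2M}=e^{-2\mu+o(1)}$ be the probability that $k=0$. We claim that

$$
E_te^{2d\beta^2\xi_e}=P_0\,e^{2d\beta^2}(1+o(1)). \tag{20}
$$

We compare each term with the term $k=0$. The values $k>2\mu x_*$ contribute at most $e^{-2\mu I(x_*)}/P_0\to0$. By (19), a value $1\le k\le2\mu x_*$ contributes at most

$$
(1+o(1))\,\frac{(2\mu)^k}{k!}\,\exp\big[-2d\beta^2(1-e^{-\alpha k})\big].
$$

Choose $\gamma>0$ and $0<v_1<v_2$ such that $d\theta(1-v_1)$ and $d\theta(1-e^{-v_2})$ both exceed $1+\gamma$.

- For $\alpha k\le v_1$, the exponential is at most $\mu^{-(1+\gamma)k}$, by (18). These terms sum to $O(\mu^{-\gamma})$.
- For $v_1<\alpha k\le v_2$, we have $k=o(\mu)$, so the factors $(2\mu)^k/k!$ sum to $e^{o(\mu)}$. The exponential is exponentially small in $\mu$.
- For $\alpha k>v_2$, the sum is $O(e^{2\mu}e^{-2(1+\gamma)\mu})$.

This proves (20). Now bound $E_te^{\beta^2\sum_e\xi_e}$ from above by Hölder's inequality over the matchings and (20), and from below by keeping only $\eta\equiv1$. As $L\to\infty$, both bounds give $d\beta^2+M\log\frac{1+t}2+o(1)$ for its logarithm per site. Inserting this in (10) proves (b). ∎

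The physical mechanism can be read from the proofs. Each interaction in (1) equals the product of all spins on two neighbouring sites, times the $c$ omitted spins. For $c=0$ this is the familiar degenerate case, an Edwards–Anderson model in the site products. For $c>0$ the omitted spins fluctuate and average the interaction away in a single replica. The field $\epsilon$ correlates them between the replicas, which restores a ferromagnetic coupling $\beta^2t^c$ between the parity overlaps.

One would expect $\epsilon$ to act also as an ordering field and destroy any continuous transition. But $s_x$ is a product of $M$ overlaps, so the field it feels is only $t^M$. A symmetry $s\to-s$ emerges although (2) does not possess it. One parameter then suffices to reach criticality, and the critical points form a line. The mechanism operates far above the glass temperature and makes no use of a configurational entropy.

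In summary, the large-$M$ limit of the short-range $p$-spin glass with $p=2M-c$ has a line of critical points between two paramagnetic phases, in three dimensions and in every other $d\ge2$. The line is given by (8), and its critical behaviour is that of the $d$-dimensional Ising model. For $c=\lfloor M^{3/4}\rfloor$ it terminates in a critical endpoint.

These results do not decide the case $M=3$. At finite $M$ we expect the field $t^M$ to round the transition into a sharp crossover, but we have not proved this. Two features also differ from the picture of [2]. The sharp endpoint of Theorem 2 lies at the low-temperature end of the line, and the singular part of the ordinary overlap is only of order $1/M$. The parity overlap is the more sensitive observable, and measuring it at $M=3$, $p=4$ would test whether this mechanism is behind the signal seen there.
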